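\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Wth}{\mathcal W_3}
\newcommand{\Wthtwo}{\mathcal W_{3,-2}}
\newcommand{\vac}{|0\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{Irreducible modules of the $\Wth$ algebra with $c=-2$\\
via the exclusion principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wang's theorem that the irreducible modules of
the simple $\Wth$ algebra with $c=-2$ are the modules $V_\alpha$,
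$\alpha\in\C$, obtained from a free boson, and that their highest
weights are the points of the curve $w^2=\frac19t^2(8t+1)$. Because the
square of a fermionic mode vanishes, the Zhu algebra is spanned by the
unit and one fermion bilinear of each weight $n\ge2$. That bilinear acts
on the top of $V_\alpha$ by $\binom{\alpha}{n}$, and the theorem follows
by comparing degrees. The free field realization of the simple algebra
is also proved directly. No singular vectors or screening operators are
used.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Zamolodchikov's $\Wth$ algebra \cite{Za} extends the Virasoro algebra by
a field of weight $3$. At central charge $-2$ its vacuum module is
reducible, and only some highest weight modules descend to the simple
quotient $\Wthtwo$. Wang \cite{W2} determined which ones do. They are the
irreducible subquotients $V_\alpha$ of the Fock spaces of a free boson
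determined by the highest weight vectors, and their highest weights
\begin{equation}\label{eq_wt}
 t(\alpha)=\tfrac12\alpha(\alpha-1),\qquad
 w(\alpha)=\tfrac16\alpha(\alpha-1)(2\alpha-1),\qquad\alpha\in\C,
\end{equation}
fill out the rational curve
\begin{equation}\label{eq_curve}
 w^2=\tfrac19t^2(8t+1).
\end{equation}
As noted in \cite{W2}, this constraint had been anticipated in
\cite{EFHHNV,H}.

We know of two proofs. Wang computes singular vectors of weight $6$ in
the vacuum module and reduces them in the Zhu algebra. For the existence
of the modules he uses the free field realization of the \emph{simple}
algebra, which he obtained in \cite{W1} from the irreducibility of
certain $\mathcal W_{1+\infty}$-modules and the bosonization of
$\beta\gamma$ fields. Adamovi\'c \cite{A2} treats all the singlet
algebras $\mathcal W(2,2p-1)$, ours being the case $p=2$. He avoids
explicit singular vectors, but needs two screening operators, the
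Feigin--Fuchs structure theory of Fock spaces over the Virasoro algebra,
and a separate spanning theorem for the Zhu algebra.

In this paper we prove the whole theorem, including the realization of
the simple algebra, by working with monomials in a fermionic Fock space.
The only results we quote are Zhu's correspondence and the
boson--fermion correspondence. Both are also used in \cite{W2}, and the
second is needed to define $V_\alpha$.

The argument rests on two observations. Let $\Sy$ be the charge zero
part of the vertex algebra generated by the fermionic fields
$\partial b(z)$ and $c(z)$. First, each Virasoro mode $L_n$ is a sum of
operators $b(-k)c(k+n)$, and for $n\neq0$ these have distinct eigenvalues
under $\operatorname{ad}W_0$. A submodule of $\Sy$ is therefore stable
under each summand, and it follows at once that $\Sy\cong\Wthtwo$.
Second, modulo derivatives every fermion bilinear is a combination of the
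vectors $b(-p)c(-1)\vac$. These all contain the same fermion $c(-1)$, so
the Zhu product of two of them has no quartic term. As a result they span
the Zhu algebra together with the unit. They act on the top of $V_\alpha$
by the polynomials $\binom{\alpha}{p+1}$, which are linearly independent.
Thus the Zhu algebra is a subring of $\C[\alpha]$, and (\ref{eq_curve})
is just the identity satisfied by the two polynomials (\ref{eq_wt}).

Several ingredients come from earlier work. The fields $T$ and $W$ below
are those of \cite{BCMN,W1}, and $\partial b$, $c$ are the symplectic
fermions of Kausch \cite{Ka}. Wang \cite{W1} noticed that the normally
ordered product of $T$ with $\no{\partial^n b\,c}$ is again bilinear, and
used this to express bilinears through $T$ and $W$. Filtering by the
number of free fields and reducing bilinears modulo derivatives are
standard steps in the work of Linshaw and Creutzig--Linshaw
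\cite{L,CL}. The binomial eigenvalues appear in bosonic form in
\cite{A1}, and relations in the Zhu algebra are identified by evaluation
on Fock spaces in \cite{A2}. Our first observation is in the spirit of
the passage from differential operators to infinite matrices in
\cite{KR}. What we add is the short irreducibility argument and, above
all, the spanning set of Lemma \ref{lem_span}, which removes the need to
find any relation in advance.

Section \ref{sect_zhu} states Zhu's theorem. Section \ref{sect_w3}
identifies $\Wthtwo$ with $\Sy$. Section \ref{sect_modules} introduces
the modules $V_\alpha$, and Section \ref{sect_class} proves the
classification.

\section{Vertex algebras and their Zhu algebras}\label{sect_zhu}

We refer to \cite{K} for the basic notions. Let
$U=\bigoplus_{n\ge0}U_n$ be a vertex operator algebra with vacuum $\vac$,
translation operator $\partial$ and fields
$Y(a,z)=\sum_na_{(n)}z^{-n-1}$. For $a\in U_n$ put $\wt a=n$ and
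$o(a)=a_{(n-1)}$, and extend $o$ linearly. As in \cite{W2}, modules are
$\Z_+$-graded, $M=\bigoplus_{n\ge0}M_n$, and we normalize the grading so
that $M_0\neq0$.

\begin{definition}
For $a,u\in U$ with $a$ homogeneous, set
\[
 a*u=\sum_{i\ge0}\binom{\wt a}{i}a_{(i-1)}u,\qquad
 a\circ u=\sum_{i\ge0}\binom{\wt a}{i}a_{(i-2)}u .
\]
Let $A(U)$ be the quotient of $U$ by the span of all $a\circ u$, and let
$[a]$ be the class of $a$.
\end{definition}

Taking $u=\vac$ in $a\circ u$ gives
\begin{equation}\label{eq_der}
 [\partial a]=-(\wt a)[a].
\end{equation}

\begin{theorem}[Zhu {\cite[Section 2]{Z}}]\label{th_zhu}
\leavevmode
\begin{enumerate}
\item[1)] The product $*$ makes $A(U)$ an associative algebra with unit
$1=[\vac]$.
\item[2)] For every $U$-module $M$, the rule $[a]\mapsto o(a)$ makes
$M_0$ an $A(U)$-module.
\item[3)] The map $M\mapsto M_0$ is a bijection between isomorphism
classes of irreducible $U$-modules and of irreducible $A(U)$-modules.
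\end{enumerate}
\end{theorem}

\section{The simple $\Wth$ algebra with central charge $-2$}
\label{sect_w3}

The $\Wth$ algebra with $c=-2$ is generated by the modes of two fields
$T(z)=\sum_nL_nz^{-n-2}$ and $W(z)=\sum_nW_nz^{-n-3}$, subject to the
commutation relations expressed by the operator product expansions
\begin{align}
 T(z)T(y)&\sim\frac{-1}{(z-y)^4}+\frac{2T}{(z-y)^2}
   +\frac{\partial T}{z-y},\notag\\
 T(z)W(y)&\sim\frac{3W}{(z-y)^2}+\frac{\partial W}{z-y},\label{eq_ope}\\
 W(z)W(y)&\sim\frac{-1}{(z-y)^6}+\frac{3T}{(z-y)^4}
   +\frac{\frac32\partial T}{(z-y)^3}\notag\\
 &\qquad+\frac{4\no{TT}-\frac34\partial^2T}{(z-y)^2}
   +\frac{2\partial\no{TT}-\frac12\partial^3T}{z-y}.\notag
\end{align}
Here the fields on the right are taken at $y$. Our $W$ is the rescaled
field called $\widetilde W$ in \cite{W2}. The vacuum module is the
universal module generated by a vector killed by $L_n$ for $n\ge-1$ and
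by $W_n$ for $n\ge-2$. By definition $\Wthtwo$ is its unique irreducible
quotient, viewed as a vertex algebra with generating fields $T(z)$ and
$W(z)$. Highest weights refer to the pair $(L_0,W_0)$.

Let $b(z)=\sum_nb(n)z^{-n}$ and $c(z)=\sum_nc(n)z^{-n-1}$ be fermionic
fields of weights $0$ and $1$, with
\[
 [b(m),c(n)]_+=\delta_{m,-n},\qquad[b(m),b(n)]_+=[c(m),c(n)]_+=0 .
\]
Their Fock space $\F$ is generated by a vector $\vac$ killed by $b(n)$
for $n>0$ and by $c(n)$ for $n\ge0$. It is a vertex superalgebra, and
$\F=\bigoplus_{m\in\Z}\F^m$ is graded by the charge, where $b$ has charge
$1$ and $c$ has charge $-1$.

Let $\Sy\subset\F^0$ be the charge zero part of the subalgebra generated
by $\partial b(z)$ and $c(z)$. It has a basis of monomials
\begin{equation}\label{eq_basis}
 b(-p_1)c(-q_1)\cdots b(-p_r)c(-q_r)\vac,
\end{equation}
with $r\ge0$, $p_1>\dots>p_r\ge1$ and $q_1>\dots>q_r\ge1$. We call $r$
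the \emph{length} of the monomial. Its weight is $\sum_i(p_i+q_i)$.

For $p,q\in\Z$ put $e_{p,q}=p\,b(-p)c(-q)\vac$. If $p\le0$ or $q\le0$
this vector is zero, except that $e_{-q,q}=-q\vac$ for $q>0$. For
$p,q\ge1$ we have
\begin{equation}\label{eq_de}
 \partial e_{p,q}=p\,e_{p+1,q}+q\,e_{p,q+1}.
\end{equation}
The vectors $T=e_{1,1}$ and $W=\frac12(e_{2,1}-e_{1,2})$ of $\Sy$ have the
fields
\[
 T(z)=\no{\partial b(z)c(z)},\qquad
 W(z)=\tfrac12\bigl(\no{\partial^2b(z)c(z)}
      -\no{\partial b(z)\partial c(z)}\bigr),
\]
with modes
\begin{equation}\label{eq_modes}
 L_n=\sum_{k\in\Z}k\,\no{b(-k)c(k+n)},\qquad
 W_n=\sum_{k\in\Z}k\bigl(k+\tfrac n2\bigr)\no{b(-k)c(k+n)}.
\end{equation}
Hence, for all integers $n,p,q$,
\begin{equation}\label{eq_comm}
\begin{aligned}
 {}[L_n,b(-p)]&=(p-n)\,b(n-p),\\
 [L_n,c(-q)]&=q\,c(n-q),\\
 [W_n,b(-p)]&=(p-n)(p-\tfrac n2)\,b(n-p),\\
 [W_n,c(-q)]&=-q(q-\tfrac n2)\,c(n-q).
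\end{aligned}
\end{equation}
In particular $L_0$ is the weight operator and $L_{-1}=\partial$.

The next lemma is well known \cite{BCMN,W1}. We include the verification
for completeness.

\begin{lemma}\label{lem_ope}
These two fields satisfy (\ref{eq_ope}).
\end{lemma}

\begin{proof}
The singular terms are the fields of the vectors $L_nT$, $L_nW$
($n\ge-1$) and $W_nW$ ($n\ge-2$). In these ranges $L_n$ and $W_n$ kill
$\vac$, so for $p,q\ge1$ formula (\ref{eq_comm}) gives
\begin{align*}
 L_ne_{p,q}&=p\,e_{p-n,q}+q\,e_{p,q-n},\\
 W_ne_{p,q}&=p(p-\tfrac n2)\,e_{p-n,q}-q(q-\tfrac n2)\,e_{p,q-n}.
\end{align*}
For $n>0$ we get $L_nT=-\delta_{n,2}\vac$ and $L_nW=0$, which proves the
first two expansions. For $n=3,2,1,0,-1,-2$ the vector $W_nW$ equals,
respectively,
\begin{gather*}
 -\vac,\qquad0,\qquad3e_{1,1},\qquad\tfrac32(e_{2,1}+e_{1,2}),\\
 \tfrac52(e_{3,1}+e_{1,3})-\tfrac32e_{2,2},\qquad
 3(e_{4,1}+e_{1,4})-e_{3,2}-e_{2,3}.
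\end{gather*}
This is the third expansion, because
$\partial^kT=k!\sum_{p=1}^{k+1}e_{p,k+2-p}$ by (\ref{eq_de}), and
$\no{TT}=L_{-2}e_{1,1}=e_{3,1}+e_{1,3}$ by (\ref{eq_comm}) and
$c(-1)^2=0$.
\end{proof}

\begin{proposition}\label{prop_simple}
The space $\Sy$ is irreducible under the operators $L_n$ ($n\in\Z$) and
$W_0$. Consequently $\Sy\cong\Wthtwo$ as vertex algebras.
\end{proposition}

\begin{proof}
Let $N\neq0$ be an invariant subspace. By (\ref{eq_comm}), $W_0$ is
diagonal in the basis (\ref{eq_basis}), so $N$ is the sum of its
$W_0$-eigenspaces. Let $u\in N$ have eigenvalue $\lambda$, and let
$n\neq0$. In the finite sum
\[
 L_nu=\sum_kk\,b(-k)c(k+n)u,
\]
the $k$-th term lies in the eigenspace for $\lambda+k^2-(k+n)^2$. These
numbers are distinct, so every term lies in $N$. In particular $N$ is
stable under $b(-p)c(-q)$ and $b(q)c(p)$ for all $p,q\ge1$.

Now take $0\ne u\in N$ and a monomial (\ref{eq_basis}) of maximal length
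occurring in $u$. The operator $\prod_ib(q_i)c(p_i)$ sends it to
$\pm\vac$ and kills all other monomials of $u$. So $\vac\in N$, and
applying the operators $b(-p)c(-q)$ gives $N=\Sy$.

By Lemma \ref{lem_ope}, $\Sy$ is thus an irreducible quotient of the
vacuum module. The resulting isomorphism with $\Wthtwo$ matches the
vacuum vectors and the generating fields, so it is an isomorphism of
vertex algebras.
\end{proof}

From now on we identify $\Wthtwo$ with $\Sy$.

\section{The modules $V_\alpha$ and their highest weights}
\label{sect_modules}

The modes of $j(z)=\no{b(z)c(z)}=\sum_nj_nz^{-n-1}$ satisfy
$[j_m,j_n]=m\delta_{m,-n}$. For $\alpha\in\C$ let $\Hh_\alpha$ be the
Fock space of this Heisenberg algebra, generated by a vector
$|\alpha\rangle$ with
$j_n|\alpha\rangle=\alpha\delta_{n,0}|\alpha\rangle$ for $n\ge0$. It is a
module over the vertex algebra $\Hh_0$, with top level
$\C|\alpha\rangle$. The boson--fermion correspondence
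\cite[Chapter 5]{K} states that $\F^0\cong\Hh_0$ as vertex algebras and
that $\F^m\cong\Hh_m$ as modules for $m\in\Z$. For $m\ge1$ the highest
weight vector is
\begin{equation}\label{eq_m}
 |m\rangle=b(-m+1)\cdots b(-1)b(0)\vac .
\end{equation}

By restriction to $\Sy\subset\F^0$, each $\Hh_\alpha$ is a
$\Wthtwo$-module. Following \cite{W2}, let $V_\alpha$ be the irreducible
quotient of the submodule generated by $|\alpha\rangle$. Its top level is
again $\C|\alpha\rangle$.

\begin{proposition}\label{prop_phi}
There is an algebra homomorphism $\varphi:A(\Sy)\to\C[x]$ such that
$[a]$ acts on $|\alpha\rangle$ by the value of $\varphi([a])$ at
$x=\alpha$. It satisfies
\[
 \varphi([T])=t(x),\qquad\varphi([W])=w(x),\qquad
 \varphi([e_{p,1}])=p\binom{x}{p+1}\quad(p\ge1),
\]
with $t(x)$ and $w(x)$ as in (\ref{eq_wt}).
\end{proposition}

\begin{proof}
For $a\in\Hh_0$ the operator $o(a)$ is a sum of normally ordered
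monomials of degree zero in the $j_n$. Only the powers of $j_0$ survive
on $|\alpha\rangle$, so $o(a)$ acts there by a polynomial in $\alpha$.
By Theorem \ref{th_zhu} this defines a homomorphism $\varphi$.

A polynomial is determined by its values at the positive integers $m$.
On the vector (\ref{eq_m}), the operator $\no{b(-k)c(k)}$ acts as $1$ if
$0\le k<m$ and as $0$ otherwise. The field of $e_{p,1}$ is
$\frac{p}{p!}\no{\partial^pb(z)c(z)}$, so
$o(e_{p,1})=p\sum_k\binom kp\no{b(-k)c(k)}$. Together with
(\ref{eq_modes}), this shows that $L_0$, $W_0$ and $o(e_{p,1})$ act on
$|m\rangle$ by
\[
 \sum_{k=0}^{m-1}k=t(m),\qquad\sum_{k=0}^{m-1}k^2=w(m),\qquad
 p\sum_{k=0}^{m-1}\binom kp=p\binom m{p+1}.\qedhere
\]
\end{proof}

\section{Classification of the irreducible modules of $\Wthtwo$}
\label{sect_class}

It remains to see that $\varphi$ is injective. Let $\Sy_{\le r}$ be the
span of the monomials (\ref{eq_basis}) of length at most $r$.

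\begin{lemma}\label{lem_lead}
Let $a=b(-p)c(-q)\vac$ with $p,q\ge1$, and let $u\in\Sy_{\le r}$. Then
\[
 a*u\equiv b(-p)c(-q)u\pmod{\Sy_{\le r}}.
\]
\end{lemma}

\begin{proof}
We have
\[
 Y(a,z)=\sum_{k\neq0,\ l\in\Z}\binom kp\binom{l-1}{q-1}
 \no{b(-k)c(-l)}\,z^{k+l-p-q}.
\]
A term with $k<0$ or $l\le0$ contains an annihilation operator, so it
preserves $\Sy_{\le r}$. A term with $k,l\ge1$ vanishes unless $k\ge p$
and $l\ge q$. Since $a*u$ involves only the coefficients of nonpositive
powers of $z$, the only such term that contributes is $(k,l)=(p,q)$, and
it does so with coefficient $1$.
\end{proof}

\begin{lemma}\label{lem_span}
The algebra $A(\Sy)$ is spanned by $1$ and the classes $[e_{p,1}]$,
$p\ge1$.
\end{lemma}

\begin{proof}
Let $B$ be the span of these elements. By (\ref{eq_der}) and
(\ref{eq_de}),
\[
 q[e_{p,q+1}]=-p[e_{p+1,q}]-(p+q)[e_{p,q}]\qquad(p,q\ge1),
\]
so $[\Sy_{\le1}]=B$ by induction on $q$. Since $c(-1)^2=0$, we have
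$b(-p)c(-1)e_{p',1}=0$, and Lemma \ref{lem_lead} gives
$e_{p,1}*e_{p',1}\in\Sy_{\le1}$. Hence $B$ is a subalgebra.

Suppose that $[\Sy_{\le r}]\subset B$. For $a$ and $u$ as in Lemma
\ref{lem_lead},
\[
 [b(-p)c(-q)u]\in[a]*[u]+[\Sy_{\le r}]\subset B,
\]
so $[\Sy_{\le r+1}]\subset B$. By induction $B=A(\Sy)$.
\end{proof}

\begin{proposition}\label{prop_zhu}
The homomorphism $\varphi$ is injective, and $t\mapsto[T]$,
$w\mapsto[W]$ defines an isomorphism
\[
 \C[t,w]\big/\bigl\langle w^2-\tfrac19t^2(8t+1)\bigr\rangle
 \;\cong\;A(\Wthtwo).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop_phi}, $\varphi$ sends the spanning set of Lemma
\ref{lem_span} to polynomials of the distinct degrees $0,2,3,4,\dots$.
So $\varphi$ is injective, and its image has no element of degree $1$.
The polynomials $t(x)^i$ and $t(x)^iw(x)$, $i\ge0$, lie in the image and
also have the degrees $0,2,3,4,\dots$, each occurring once. They
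therefore form a basis of the image. The identities
\begin{equation}\label{eq_id}
 3w(x)=(2x-1)\,t(x),\qquad(2x-1)^2=8t(x)+1
\end{equation}
show that $t(x)$ and $w(x)$ satisfy (\ref{eq_curve}). The map in the
statement is thus well defined, and it carries the spanning set
$\{t^i,t^iw\}$ to a basis.
\end{proof}

We can now prove Wang's theorem.

\begin{theorem}\label{th_main}
Each $V_\alpha$, $\alpha\in\C$, is an irreducible $\Wthtwo$-module of
highest weight
\[
 \Bigl(\tfrac12\alpha(\alpha-1),\ \tfrac16\alpha(\alpha-1)(2\alpha-1)\Bigr),
\]
and every irreducible $\Wthtwo$-module is isomorphic to some $V_\alpha$.
Taking highest weights gives a bijection between the isomorphism classes
of irreducible modules and the points of the curve
$w^2=\frac19t^2(8t+1)$. The only isomorphism between two modules
$V_\alpha$ with different parameters is $V_0\cong V_1$.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{prop_simple} and
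\ref{prop_phi}. By Proposition \ref{prop_zhu} and the Nullstellensatz,
the irreducible $A(\Wthtwo)$-modules are one-dimensional and correspond
to the points $(t,w)$ of the curve, with $[T]$ and $[W]$ acting by $t$ and
$w$. Since $o(T)=L_0$ and $o(W)=W_0$, Theorem \ref{th_zhu} gives the
stated bijection.

Let $(t,w)$ be a point of the curve. If $t\neq0$, then by (\ref{eq_id})
it equals $(t(\alpha),w(\alpha))$ for exactly one $\alpha$, namely
$\alpha=\frac12+\frac{3w}{2t}$. If $t=0$, then $w=0$, and the solutions
are $\alpha=0$ and $\alpha=1$. This proves the remaining assertions.
\end{proof}

\begin{remark}
The image of $\varphi$ is the span of the polynomials $\binom xn$ with
$n\neq1$, that is,
\[
 A(\Wthtwo)\cong\{g\in\C[x]:g(0)=g(1)\}.
\]
The missing polynomial $x$ belongs to the current $j=b(0)c(-1)\vac$,
which lies in $\F^0$ but not in $\Sy$. Its absence glues the points $0$
and $1$ of the affine line, and this accounts for the node of the curve
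(\ref{eq_curve}).
\end{remark}

\begin{remark}
Wang \cite{W1} showed that $\mathcal W_{1+\infty}$ with central charge
$-1$ is isomorphic to $\Wthtwo\otimes\Hh_0$. We neither use nor reprove
this. Combined with Theorem \ref{th_main}, it yields the irreducible
modules of that algebra exactly as in \cite{W2}.
\end{remark}

\end{document}
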